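\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Sto}{Sto}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Integral Stokes matrices for meromorphic connections on curves}
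\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any formal structures prescribed at the punctures of a complex curve, we show that the Stokes data with entries in one explicit ring are Zariski dense among all Stokes data. In the quasi-unipotent case this is a ring of cyclotomic integers. For a rigid irreducible connection on the projective line, the Stokes matrices can be chosen to be Laurent polynomials, with integer coefficients, in the eigenvalues of the formal monodromy. Both results strengthen the integrality theorem of Sabbah \cite{Sab}.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $U$ be the complement of a finite nonempty set $D$ in a smooth connected projective complex curve $X$ of genus $g$. Let $(\cV,\nabla)$ be an algebraic vector bundle of rank $n$ with connection on $U$, with arbitrary singularities along $D$. It is called \emph{rigid} if its formal structures at the points of $D$ determine it up to isomorphism.

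When $X=\PP^1$ and $(\cV,\nabla)$ is irreducible, rigid and quasi-unipotent, Sabbah \cite[Property C]{Sab} has shown that its Stokes-filtered local system has an integral structure over a ring of cyclotomic integers. The notion used there is a weak one. The graded sheaves need not be local systems over that ring and, as he points out in \cite[\S4.1]{Sab}, one cannot infer that the Stokes matrices are integral. We obtain integral Stokes matrices, without assuming quasi-unipotency. We also treat every genus and every index of rigidity, where the conclusion takes the form of Zariski density.

Much more is known for regular singularities. Integrality goes back to Katz \cite{Katz} for rigid local systems on $\PP^1$, and to Esnault and Groechenig \cite{EG} for cohomologically rigid ones in any dimension. Beyond the rigid case, de Jong and Esnault \cite{dJE} construct $\ell$-adically integral local systems. Coccia and Litt \cite{CL} conjecture that integral points are potentially dense in character varieties, and prove it for $\SL_2$. For $\SL_r$ on curves, with quasi-unipotent boundary monodromy, this is the result of the preprint \cite{OAI}. We claim no priority in the regular singular case, and our proofs do not use these works. For irregular singularities, integral Stokes matrices are known from explicit computations, notably for confluent hypergeometric equations \cite{DM,Hien}.

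\subsubsection*{Stokes data}
At each $x\in D$ fix a generic direction $\theta_x$, and let $\Phi_x$ be the set of branches near $\theta_x$ of the exponential factors. If $\varphi\in\Phi_x$ has multiplicity $d_\varphi$, put $V_\varphi=\ZZ^{d_\varphi}$, and identify $\bigoplus V_\varphi$ with $\ZZ^n$. We continue the branches along $[\theta_x,\theta_x+2\pi]$, and let $\sigma\varphi$ be the branch whose continuation is $\varphi$. A direction $\delta$ is \emph{singular} for $(\psi,\varphi)$ if $e^{\psi-\varphi}$ has maximal decay along $\delta$. The Stokes group is $\Sto_\delta=1+\bigoplus\Hom(V_\varphi,V_\psi)$, the sum being over these pairs. Let $H_x$ be the scheme of automorphisms $h$ such that $hV_\varphi=V_{\sigma\varphi}$ for all $\varphi$.

A \emph{Stokes datum} over a ring $R$ consists of matrices $A_i,B_i,C_x\in\GL_n(R)$, Stokes matrices $S_{x,\delta}\in\Sto_\delta(R)$ and formal monodromies $h_x\in H_x(R)$ satisfying
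\begin{equation}\label{eq:stokes}
\prod_{i=1}^g[A_i,B_i]\ \prod_{x\in D}C_x\Bigl(\prod_\delta S_{x,\delta}\Bigr)h_xC_x^{-1}=1 .
\end{equation}
Complex Stokes data, up to change of bases, classify the connections with the given exponential factors and multiplicities \cite{LR,BY,Boa}. Between two singular directions, the Stokes filtration is split by the canonical \emph{Stokes grading} $\bigoplus_\varphi C_x(\prod_{\delta'\le\delta}S_{x,\delta'})V_\varphi$. A Stokes datum over $R$ thus gives a Stokes-filtered local system of free $R$-modules which is locally split, with free graded pieces. For $R=\ZZ[\zeta]$ this is in particular an integral structure in the sense of \cite{Sab}.

For each orbit $c\subset\Phi_x$ of $\sigma$, of length $e_c$, choose $\varphi\in c$ and put $d_c=d_\varphi$. The formal structure at $x$ amounts to the conjugacy classes $\cC_c$ of the matrices $M_c=h_x^{e_c}|_{V_\varphi}$. As in \cite{CB}, we list with repetitions the roots $q_j$ of the minimal polynomial of $M_c$, and we set
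\[
m_j=\rk\prod_{i<j}(M_c-q_i)-\rk\prod_{i\le j}(M_c-q_i)>0 .
\]
The indices $j$, for all $x$ and all $c$, form a finite set $J$. We denote by $\cR$ the variety of complex Stokes data with $M_c\in\cC_c$ for every $c$. If the formal structures are $N$-quasi-unipotent, the $q_j$ are $N$-th roots of unity.

\subsubsection*{Rank one}
For $n=1$, the variety $\cR$ is empty or is a torus. Its points over a ring $R\subset\CC$ are dense if and only if the $q_j$ lie in $R^\times$ and $R^\times$ is infinite. A density statement must therefore allow some enlargement of $\ZZ[q_j^{\pm1}]$. One root of unity turns out to be enough in any rank.

\subsubsection*{Density}
We write $\zeta_N$ for a primitive $N$-th root of unity.

\begin{mainthm}[Density]\label{th:A}
Fix arbitrary formal structures of rank $n$ at the points of $D$, and a prime number $\ell>\max(n,3)$. The Stokes data over $\ZZ[\zeta_\ell,\,q_j^{\pm1}\ (j\in J)]$ which belong to $\cR$ are Zariski dense in $\cR$.
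\end{mainthm}

Density then holds in each component of the open set of irreducible data, hence in the corresponding wild character variety. In the $N$-quasi-unipotent case one can use the ring $\ZZ[\zeta_{N\ell}]$. More generally, if the $q_j$ are algebraic units, one can use the ring of integers of a single number field. This condition on the $q_j$ is necessary for the existence of even one such point.

\subsubsection*{Rigid connections}
In the rigid case no enlargement is needed, and a single formula covers all values of the eigenvalues. Put
\[
\epsilon=\prod_c(-1)^{(e_c-1)d_c},\qquad
\Lambda=\ZZ[t_j^{\pm1}\ (j\in J)]\Big/\Bigl(\prod_jt_j^{m_j}-\epsilon\Bigr).
\]
Taking determinants in \eqref{eq:stokes} shows that $t_j\mapsto q_j$ defines a homomorphism $\Lambda\to\CC$.

\begin{mainthm}[Laurent polynomials]\label{th:B}
Let $(\cV,\nabla)$ be rigid and irreducible on $U\subset\PP^1$. There is a Stokes datum over $\Lambda$ whose specialization at $t_j=q_j$ is a Stokes datum of $(\cV,\nabla)$. The same datum serves for all irreducible connections with the same exponential factors and the same integers $m_j$.

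In particular, $(\cV,\nabla)$ has a Stokes datum over $\ZZ[q_j^{\pm1}]$, and over $\ZZ[\zeta_N]$ if it is $N$-quasi-unipotent.
\end{mainthm}

\begin{example}
For Kummer's equation, let $t_1,t_2$ be the eigenvalues of the formal monodromy at infinity and $t_3,t_4$ those of the monodromy at $0$, so that $t_1t_2t_3t_4=1$. One can take for Stokes matrices
\[
\begin{pmatrix}1&t_1^{-1}(t_3^{-1}+t_4^{-1}-t_2)-1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
By Theorem \ref{th:B}, formulas of this kind also exist for the rigid $G_2$-connections of \cite{Jak}, whether or not their parameters are roots of unity.
\end{example}

\subsubsection*{Method}
The Arinkin-Deligne-Katz algorithm is not used. We place \eqref{eq:stokes} in a class of matrix equations within which the size of the matrices can be lowered without introducing denominators. The procedure is a block version of the decompositions of Deodhar \cite{Deo} and Mellit \cite{Mel}, and it requires no genericity of the eigenvalues. It ends with representation varieties of closed surfaces. For these we use Dehn twists, an idea taken from \cite{CL}, together with a theorem of Friedland \cite{Fri}.

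\section{Quadratic systems}

\subsection{Letters and systems}
A finite set $E$ also denotes the free module with basis $E$. An ordered partition $F$ of $E$ into nonempty parts $E^1,\dots,E^s$ defines the flag $E^1\subset E^1\oplus E^2\subset\cdots$, which we again call $F$. Let $\cU_F$ be the group of automorphisms which preserve $F$ and induce the identity on its graded pieces.

Given two such flagged modules whose corresponding parts have equal cardinalities, a \emph{letter} is an isomorphism between them which carries the first flag to the second. Its \emph{blocks} are the isomorphisms induced on the graded pieces, and its \emph{size} is the rank of the modules. A letter is \emph{plain} if it has a single block, and \emph{proper} otherwise. A plain letter is identified with its block.

\begin{definition}
A \emph{system} $\fS$ over a ring $R$ consists of the following.
\begin{enumerate}
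\item Finitely many equations $p_1\cdots p_k=\lambda\cdot\mathrm{id}$, with $\lambda\in R^\times$, in distinct unknown letters with prescribed source and target flags. The source of $p_j$ is the same set as the target of $p_{j+1}$ (indices modulo $k$), but the two flags on it may differ.
\item A partition of the set of all blocks of all letters into pairs. Two paired blocks connect the same two sets in opposite directions, and are required to be inverse to each other.
\end{enumerate}
The affine $R$-scheme of solutions is denoted by $\Sol(\fS)$.
\end{definition}

The \emph{size} of an equation is that of its letters. Equations are read cyclically, and a \emph{corner} is a position between two consecutive letters. We may prescribe that a block from a set to itself be a scalar $\lambda\in R^\times$: it suffices to pair it with a new plain letter $a$ subject to the equation $a=\lambda^{-1}$. In particular, an unknown element of $\cU_F$ may be used as a letter.

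The basic example is the scheme
\[
\Sigma(g,r,\zeta)=\Bigl\{(A_i,B_i)\in\GL_r^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\zeta\Bigr\}\qquad(\zeta\in R^\times),
\]
where $g\geq0$ now denotes any integer. Both theorems rest on the next statement.

\begin{proposition}\label{prop:red}
Let $\fS$ be a system over a subring $R$ of $\CC$, whose equations have size at most $n$, and let $y$ be a complex solution. There is an $R$-morphism $Y\to\Sol(\fS)$ such that $y$ lies in the image of $Y(\CC)$, where $Y$ is a finite product of affine spaces, groups $\GL_r$, and schemes $\Sigma(g,r,\zeta)$ with $r\le n$.

If only one equation has size $n$, and this equation contains a proper letter, then $r<n$ in all the factors $\Sigma(g,r,\zeta)$.
\end{proposition}

\subsection{Inserting letters at a corner}
Let $F,F'$ be two ordered partitions of $E$. We call \emph{pieces} the nonempty intersections of a part of $F$ with a part of $F'$. Order the pieces lexicographically, first according to $(F,F')$, which gives a flag $G_0$, and then according to $(F',F)$, which gives a flag $G_s$. Let $G_0,G_1,\dots,G_s$ be a shortest sequence of orderings in which each one arises from the previous one by exchanging two consecutive pieces.

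\begin{lemma}\label{lem:insert}
There is a morphism $\prod_i\cU_{G_i}\to\cU_F\times\cU_{F'}$ over $\ZZ$, written $(u_i)\mapsto(u,u')$, which preserves the unit elements and satisfies $u_0\cdots u_s=uu'$.
\end{lemma}

\begin{proof}
Let $N_i\subset\cU_{G_i}$ be the subgroup defined by the pairs of pieces that $G_i$ and $G_s$ order oppositely. Multiplication $N_i\times(\cU_{G_i}\cap\cU_{G_s})\to\cU_{G_i}$ is an isomorphism of schemes, and $N_{i+1}\subset N_i$ because the sequence is shortest. By descending induction, $u_i\cdots u_s=n_iv_i$, with $n_i\in N_i$ and $v_i\in\cU_{G_s}$ depending polynomially on the $u$'s. Now $N_0\subset\cU_F$. Moreover $v_0$ is the product of its block diagonal part for $F'$, which lies in $\cU_F$, and of an element of $\cU_{F'}$.
\end{proof}

We use the lemma as follows. Suppose that an equation contains $p\,\varepsilon\,p'$, where $p$ has source flag $F$, $p'$ has target flag $F'$, and $\varepsilon$ is a constant matrix acting by $\pm1$ on each piece. Replace $\varepsilon$ by the letters $\varepsilon u_0,u_1,\dots,u_s$, whose blocks are prescribed scalars. We have
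\begin{equation}\label{eq:insert}
p\,(\varepsilon u_0)u_1\cdots u_s\,p'=(p\,\varepsilon u\varepsilon^{-1})\,\varepsilon\,(u'p'),
\end{equation}
and the two letters in parentheses on the right have the same blocks as $p$ and $p'$. So the new scheme of solutions maps to the old one, and $u_i=1$ is a section.

\subsection{Proof of Proposition \ref{prop:red}}
We argue by induction on $n$. We may replace $(\fS,y)$ by $(\fS',y')$ whenever there is an $R$-morphism $\Sol(\fS')\times Y'\to\Sol(\fS)$, with $Y'$ a product of affine spaces and linear groups, which sends some complex point above $y'$ to $y$. We shall remove the equations of size $n$ by such replacements. Note that a block of size $n$ is necessarily a plain letter.

\subsubsection*{Step 1: merging equations}
If two paired plain letters of size $n$ occur in distinct equations $a\alpha=\lambda$ and $a^{-1}\omega=\mu$, we eliminate $a$ and keep the single equation $\alpha\omega=\lambda\mu$. We can thus assume that each plain letter of size $n$ is paired within its own equation.

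An equation of size $n$ without proper letters is then independent of the others. Its left-hand side is a word in which each variable occurs once with exponent $1$ and once with exponent $-1$. By the classification of closed oriented surfaces, an invertible change of variables turns it, up to conjugation, into a product of commutators. Its scheme of solutions is therefore some $\Sigma(g,n,\lambda)$ times a power of $\GL_n$, and we split it off.

We now fix an equation of size $n$ containing a proper letter. We will replace it by equations of smaller size, without creating a factor $\Sigma$. This will prove both assertions.

\subsubsection*{Step 2: removing the plain letters}
Call a corner \emph{bare} if both adjacent letters are plain. For each plain letter $a$, say that the corner on the left of $a$ is \emph{linked} to the corner on the right of its partner $a^{-1}$.

Suppose that a bare corner is linked to one which is not bare. Up to left-right symmetry, the equation reads $p\,a\,\alpha\,a^{-1}\omega=\lambda$, with $p$ proper of source flag $F$, and the corner after $a^{-1}$ is bare. We insert there a letter $u\in\cU_F$. The identity
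\[
p\,a\,\alpha\,a^{-1}u\,\omega=(pu)(u^{-1}a)\,\alpha\,(u^{-1}a)^{-1}\omega
\]
maps the new solutions onto the old ones. The number of bare corners has decreased. We can therefore assume that bare corners are linked only to bare corners.

If a bare corner remains, some plain letter $a$ has exactly one bare end. Let $v$ be the set of corners connected to that end by a chain of links. A simultaneous change of basis at all corners of $v$ affects only plain letters, and preserves the equation and the pairing. Since $a$ has only one end in $v$, exactly one such change turns $a$ into the identity, after renaming the index set at $v$. Hence $\Sol(\fS)\simeq\GL_n\times\Sol(\fS')$, where $\fS'$ is obtained by deleting $a$ and $a^{-1}$.

If no bare corner remains, any plain letter $a$ lies between two proper ones, and the equation reads
\[
p\,a\,p'\,\alpha\,a^{-1}\omega=\lambda .
\]
Let $F$ be the source flag of $p$ and $F'$ the target flag of $p'$. At the point $y$, the flags $F$ and $aF'$ have a common splitting. Choosing an adapted basis, we write $a=bc$, where $b$ is a letter with target flag $F$ and $c$ is a letter with source flag $F'$. Consider the new equation
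\[
p\,b\,c\,p'\,\alpha\,c'\,b'\,\omega=\lambda ,
\]
in which $b',c'$ are new letters having the shapes of $b^{-1},c^{-1}$, and their blocks are paired with those of $b,c$. For any solution we have $bb'\in\cU_F$ and $c'c\in\cU_{F'}$. We get a solution of the old equation by using $pbb'$, $(c'b')^{-1}$ and $c'cp'$ in place of $p$, $a$ and $p'$. The point $y$ is obtained for $b'=b^{-1}$ and $c'=c^{-1}$. The four new letters are proper.

In both cases a pair of plain letters has disappeared from the equation. By iteration, all its letters become proper.

\subsubsection*{Step 3: simplifying the corners}
We apply \eqref{eq:insert} with $\varepsilon=1$ at every corner. The equation now reads
\[
p_1\cdots p_k=\lambda,\qquad p_j:E_j\to E_{j-1},\quad E_k=E_0,
\]
with all $p_j$ proper. Let $F_j$ be the source flag of $p_j$ and $F'_j$ the target flag of $p_{j+1}$. For each $j$, either one of these two flags refines the other, or $F'_j$ arises from $F_j$ by exchanging two consecutive parts.

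\subsubsection*{Step 4: splitting the equation}
Let $W_0\subset E_0$ be the first step of $F_0'$. It is neither $0$ nor $E_0$. At the point $y$, put $W_j=p_j^{-1}W_{j-1}$. Then $W_1$ is the first step of $F_1$, and $W_k=W_0$.

There is an automorphism $\kappa_j$ of $E_j$, preserving $F_j$ and $F'_j$, such that $\widetilde W_j=\kappa_j^{-1}W_j$ has the following form (we take $\kappa_0=\kappa_k$).
\begin{itemize}
\item If one flag refines the other, $\widetilde W_j$ is spanned by part of the basis. This is the Bruhat decomposition. We then put $M=\varnothing$.
\item If the parts $P,Q$ are exchanged, with $P$ before $Q$ in $F_j$, there is a bijection $\iota$ from a subset $M\subset P$ onto a subset of $Q$ such that $\widetilde W_j$ is spanned by the vectors $e+\iota(e)$ for $e\in M$, together with some basis vectors outside $M\cup\iota(M)$.
\end{itemize}
To see the second case, merge $P$ and $Q$ into one part, and use the unipotent group of the resulting flag to make $W_j$ graded. It remains to note that a subspace of $P\oplus Q$ is given by an isomorphism between a subquotient of $P$ and a subquotient of $Q$.

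Replacing each $\iota(e)$ by $e+\iota(e)$ gives a basis adapted to $F_j$ and $\widetilde W_j$. Replacing instead each $e$ by $e+\iota(e)$ gives a basis adapted to $F'_j$ and $\widetilde W_j$. Neither change affects the bases of the graded pieces of the flag concerned. In the source of $\kappa_j$ we give $\iota(e)$ the same name as $e$; none of the index sets used below contains both. The two adapted bases then induce the same basis of $\widetilde W_j$. On $E_j/\widetilde W_j$ they differ by the diagonal matrix $\varepsilon_j$ equal to $-1$ on $M$ and to $1$ elsewhere. When it is nonempty, $M$ is a piece for the two flags induced on this quotient.

Put $\eta_j=\kappa_{j-1}^{-1}p_j\kappa_j$. It carries $F_j$ to $F'_{j-1}$ and $\widetilde W_j$ to $\widetilde W_{j-1}$. In the adapted bases it induces letters $\eta'_j$ on the subspaces and $\eta''_j$ on the quotients (empty parts are discarded). We obtain
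\begin{equation}\label{eq:split}
\eta'_1\cdots\eta'_k=\lambda,\qquad \eta''_1\varepsilon_1\cdots\eta''_k\varepsilon_k=\lambda .
\end{equation}
For the $i$-th block $\beta_{j,i}$ of $p_j$ we also obtain
\begin{equation}\label{eq:collar}
\beta_{j,i}\cdot\bigl(\gr_i^{F_j}\kappa_j\bigr)\cdot\bigl(\gr_i\eta_j\bigr)^{-1}\cdot\bigl(\gr_i^{F'_{j-1}}\kappa_{j-1}\bigr)^{-1}=1 .
\end{equation}

We replace our equation by \eqref{eq:split} and \eqref{eq:collar}. The $\eta'_j$, the $\eta''_j$ and the four factors in \eqref{eq:collar} are regarded as independent unknown letters, with the following flags and pairing.
\begin{itemize}
\item The letter $\beta_{j,i}$ is plain and keeps its former partner.
\item The letter $\gr_i^{F_j}\kappa_j$ carries the flags induced by $F'_j$, and $(\gr_i^{F'_j}\kappa_j)^{-1}$ those induced by $F_j$. Each piece of $(F_j,F_j')$ gives one block of a letter of the first kind and one of the second kind. These two blocks are paired.
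\item The letter $(\gr_i\eta_j)^{-1}$ carries the flags induced by $\widetilde W_{j-1}$ and $\widetilde W_j$. Its blocks, at most two in number, are paired with the corresponding blocks of $\eta'_j$ and $\eta''_j$.
\end{itemize}
All the new equations have size less than $n$, and \eqref{eq:insert} allows us to trade the constants $\varepsilon_j$ for letters.

It remains to map the new solutions back, over any $R$-algebra. The unknowns $\gr^{F_j}\kappa_j$ and $\gr^{F'_j}\kappa_j$ agree on the pieces. They therefore prescribe consistently all entries of an automorphism $\kappa_j$ preserving both flags, except those which strictly lower both flags. We take these entries as free parameters.

Similarly, for $j\ge2$, the unknowns $\eta'_j$, $\eta''_j$ and $\gr\eta_j$ prescribe consistently all entries of an isomorphism $\eta_j$ respecting the flags and the subspaces, except those which go from the quotient to the subspace and strictly lower the flag. These too are taken as free parameters.

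Finally we set $\eta_1=\lambda(\eta_2\cdots\eta_k)^{-1}$. By \eqref{eq:split}, it maps $\widetilde W_1$ to $\widetilde W_0$ and induces $\eta'_1$ and $\eta''_1$. As these subspaces are the first steps of $F_1$ and $F'_0$, it automatically respects the flags and has the prescribed graded part.

The matrices $p_j=\kappa_{j-1}\eta_j\kappa_j^{-1}$ are then letters with product $\lambda$, and their blocks are the $\beta_{j,i}$ by \eqref{eq:collar}. This defines a morphism to $\Sol(\fS)$ from the product of the new scheme of solutions with an affine space. By construction, $y$ lies in its image.\qed

\section{Density}
This section contains the proof of Theorem \ref{th:A}.

\subsection{Integral solutions of quadratic systems}
We begin with genus one. Let $\zeta$ have order $e$, and let $AB=\zeta BA$ in $\GL_r(\CC)$. Choose representatives of the eigenvalues of $A$ modulo $\zeta^{\ZZ}$, and let $V_0$ be the sum of the corresponding generalized eigenspaces. Then $\CC^r=\bigoplus_{i<e}B^iV_0$. In a suitable basis,
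\begin{equation}\label{eq:weyl}
A=\diag(A_0,\zeta A_0,\dots,\zeta^{e-1}A_0),\qquad
B=\begin{pmatrix}0&B_0\\ \mathrm{id}&0\end{pmatrix},
\end{equation}
where $A_0,B_0\in\GL_{r/e}$ commute. Conversely, any commuting pair gives a point of $\Sigma(1,r,\zeta)$.

\begin{corollary}\label{cor:exist}
If a system over a subring $R$ of $\CC$ has a complex solution, it has a solution over $R$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:red}, it suffices to consider a scheme $\Sigma(g,r,\zeta)$ having a complex point. If $g=0$, then $\zeta=1$. If $g\ge1$, then $\zeta^r=1$. We take \eqref{eq:weyl} with $A_0=B_0=1$ for the first pair, and identity matrices for the others.
\end{proof}

\begin{proposition}\label{prop:dense}
Assume that $R\subset\CC$ contains a unit of infinite order, and units $\lambda_1,\dots,\lambda_n$ whose pairwise differences are units. For any system over $R$ whose equations have size at most $n$, the solutions over $R$ are Zariski dense among the complex solutions.
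\end{proposition}

\begin{proof}
The $R$-points are dense in affine spaces and in $\GL_r$. By Proposition \ref{prop:red}, it suffices to prove the same for $\Sigma=\Sigma(g,r,\zeta)$ with $r\le n$, and we use induction on $r$. The cases $g=0$ and $r=1$ are clear. For $g=1$, we use \eqref{eq:weyl} and the theorem of Motzkin and Taussky \cite{MT}, according to which every commuting pair is a limit of simultaneously diagonalizable ones. It provides a dominant $R$-morphism $\GL_r\times\mathbb G_m^{2r/e}\to\Sigma$.

Assume now $g,r\geq2$ and $\zeta^r=1$. Let $Z\subset\Sigma(\CC)$ be the Zariski closure of $\Sigma(R)$, and put $\Delta=\diag(\lambda_1,\dots,\lambda_r)$.

We first show that $Z$ contains every point at which $B_1$ is conjugate to $\Delta$. Consider the system
\[
C_1b_1C_1^{-1}\cdot C_2b_2^{-1}C_2^{-1}\cdot\prod_{i\ge2}[A_i,B_i]=\zeta,
\]
where $b_1,b_2$ are upper triangular with diagonal $\Delta$. It has a single equation of size $r$, which contains proper letters. Its $R$-points are dense, by the last assertion of Proposition \ref{prop:red} and the induction hypothesis. Since the $\lambda_i-\lambda_j$ are units, we have $b_i=v_i\Delta v_i^{-1}$, where $v_i$ is unipotent upper triangular and depends polynomially on $b_i$ over $R$. The formulas
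\[
A_1=C_1v_1v_2^{-1}C_2^{-1},\qquad B_1=C_2b_2C_2^{-1}
\]
define an $R$-morphism to $\Sigma$ whose image is the locus in question. This locus is therefore contained in $Z$.

Next, consider a point of $\Sigma(\CC)$ with the following two properties:
\begin{itemize}
\item the eigenvalues of $A_1$ are multiplicatively independent;
\item in an eigenbasis of $A_1$, no principal minor of $B_1$ vanishes.
\end{itemize}
Let $T$ be the diagonal torus in this basis. Replacing $B_1$ by $B_1t$ with $t\in T$ does not change $[A_1,B_1]$.

Some $B_1t$ is conjugate to $\Delta$. This is Friedland's theorem \cite{Fri}, whose proof is short. Up to sign, the coefficients of the characteristic polynomial of $B_1t$ are the homogeneous polynomials $\sum_{|I|=i}\det(B_1)_{I,I}\,t^I$ for $1\le i\le r$. Taking for $i$ the size of the support of $t$, we see that their only common zero in $\CC^r$ is $t=0$. They thus define a finite surjective map $\CC^r\to\CC^r$. Any $t$ which yields the characteristic polynomial of $\Delta$ is invertible.

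The $T$-orbit of our point therefore meets $Z$. The Dehn twist $B_1\mapsto B_1A_1$ preserves $\Sigma(R)$, hence $Z$, and the powers of $A_1$ are dense in $T$. So $Z$ contains the whole orbit, and in particular our point.

It remains to see that such points are dense. Every element of $\SL_r(\CC)$ is a commutator \cite{Sho}, so that $(A_1,B_1):\Sigma(\CC)\to\GL_r(\CC)^2$ is onto. It is thus enough to know that $\Sigma(\CC)$ is irreducible. By \cite{Li}, the variety of homomorphisms from a surface group of genus $g\geq2$ to $\mathrm{PGL}_r(\CC)$ has exactly $r$ irreducible components. It is the disjoint union of the $r$ nonempty open and closed subsets indexed by the $r$-th roots of unity $\zeta$, so each of these is irreducible. Our $\Sigma(\CC)$ is a $\mathbb G_m^{2g}$-torsor over one of them.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}\label{ss:A}
Fix $x\in D$. The Stokes directions cut $[\theta_x,\theta_x+2\pi]$ into intervals, numbered $0,\dots,s$. On the $k$-th one, the growth of the functions $e^\varphi$ totally orders $\Phi_x$. This order defines a flag $F_k$ on $\bigoplus V_\varphi$, and we write $\cU_k=\cU_{F_k}$. Every $h\in H_x$ carries $F_0$ to $F_s$.

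Assign each singular direction $\delta$ to an interval $k$ whose closure contains it. Then $\Sto_\delta\subset\cU_k$. Given Stokes matrices $(S_\delta)$, let $\bar S_k\in\cU_k$ be the ordered product of those assigned to $k$. The following lemma is an integral form of the normalization of Stokes cocycles. It is proved in the appendix.

\begin{lemma}\label{lem:normal}
There is a morphism over $\ZZ$ which attaches to $(h,u_0,\dots,u_s)\in H_x\times\prod_k\cU_k$ an element $v\in\cU_0$ and Stokes matrices $S_\delta\in\Sto_\delta$ such that
\[
u_0\cdots u_sh=v^{-1}\Bigl(\prod_\delta S_\delta\Bigr)hv .
\]
When $u_k=\bar S_k$ for some given Stokes matrices, it returns these matrices and $v=1$.
\end{lemma}

Let $\fS(q)$ be the following system over $\ZZ[q_j^{\pm1}]$. Its main equation is
\begin{equation}\label{eq:main}
\prod_{i=1}^g[A_i,B_i]\ \prod_{x\in D}C_x\,u_{x,0}\cdots u_{x,s-1}\,(u_{x,s}h_x)\,C_x^{-1}=1 ,
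\end{equation}
where $s$ depends on $x$. Here $A_i,B_i,C_x$ are plain letters, and $u_{x,k}\in\cU_k$. The product $u_{x,s}h_x$ is a single letter from $F_0$ to $F_s$, whose blocks are the components $h_\varphi:V_\varphi\to V_{\sigma\varphi}$ of $h_x$. For each orbit $c$, with chosen element $\varphi$, we add the equation
\begin{equation}\label{eq:halo}
h_\varphi^{-1}h_{\sigma\varphi}^{-1}\cdots h_{\sigma^{e_c-1}\varphi}^{-1}\cdot P_c\,b_c\,P_c^{-1}=1 .
\end{equation}
In it, $P_c$ is plain, and $b_c$ is a letter whose blocks are the scalars $q_j$ attached to $c$, with sizes $m_j$, in decreasing order of $j$. All the equations have size at most $n$.

Equation \eqref{eq:halo} says that $M_c=P_cb_cP_c^{-1}$. Every element of $\cC_c$ has this form: use the flag of the images of the products $\prod_{i\le j}(M_c-q_i)$. For any matrix of this form, the ranks of these products are at most those for $\cC_c$, and they are all equal to them exactly when $M_c\in\cC_c$. The condition that $M_c\in\cC_c$ for every $c$ is therefore open on the complex solutions of $\fS(q)$.

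Applying Lemma \ref{lem:normal}, and replacing $C_x$ by $C_xv^{-1}$, we get a morphism over $\ZZ[q_j^{\pm1}]$ from $\Sol(\fS(q))$ to the scheme of Stokes data. It does not change the $h_x$, and it maps the above open set onto $\cR$.

The ring $\ZZ[\zeta_\ell]$ contains the units $(1-\zeta_\ell^i)/(1-\zeta_\ell)$ for $1\le i\le n$, and their differences are units. Since $\ell\ge5$, the unit $1+\zeta_\ell$ has infinite order. By Proposition \ref{prop:dense}, the solutions over $\ZZ[\zeta_\ell,q_j^{\pm1}]$ are dense in our open set. Their images are dense in $\cR$.\qed

\section{Rigid connections}

\subsection{Proof of Theorem \ref{th:B}}
An irreducible connection on $U\subset\PP^1$ is rigid if and only if its index of rigidity is $2$ \cite{Katz,BE}. The centralizer of $M_c$ has dimension $\sum m_j^2$, the sum being over the indices attached to $c$. The Euler-Poincar\'e formula (see \cite{BE,Ari}) therefore expresses this index as
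\begin{equation}\label{eq:rig}
(2-\#D)\,n^2-\sum_{x\in D}\operatorname{Irr}_x\bigl(\mathcal End\,\cV\bigr)+\sum_{j\in J}m_j^2 .
\end{equation}
It depends only on the exponential factors and on the $m_j$. Each irregularity is an integral quadratic form in the $d_c$. Hence the square of any common divisor of the $m_j$ divides \eqref{eq:rig}, which equals $2$. The $m_j$ are thus coprime, and $\Lambda$ is a Laurent polynomial ring over $\ZZ$ in $\#J-1$ variables.

Let $\fS(t)$ be the system of \S\ref{ss:A} over $\Lambda$, with $t_j$ in place of $q_j$. Let
\[
\pi:\Sol(\fS(t))\otimes_\ZZ\CC\longrightarrow T=\operatorname{Spec}(\Lambda\otimes_\ZZ\CC)
\]
be the projection, and let $y$ be a point above $q$ which defines $(\cV,\nabla)$.

\begin{lemma}
The morphism $\pi$ is smooth at $y$.
\end{lemma}

\begin{proof}
Use each equation \eqref{eq:halo} to eliminate one block $h_\varphi$. The scheme of solutions becomes the fibre over $1$ of a morphism from a smooth $T$-scheme to $\GL_n$, given by the left-hand side of \eqref{eq:main}. This morphism takes values in $\SL_n$, by the definition of $\epsilon$. It suffices to show that its differential at $y$, in the variables $C_x$ and $u_{x,k}$, is onto $\mathfrak{sl}_n$.

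Let $\xi\in\mathfrak{gl}_n$ be orthogonal to the image for the trace form. Varying the $C_x$ one after the other shows that $\xi$ commutes with every local monodromy. The orthogonal of the Lie algebra of $\cU_k$ is the stabilizer of $F_k$, so varying $u_{x,k}$ shows that $\xi$ preserves the flag $C_xu_{x,0}\cdots u_{x,k-1}F_k$. These flags form the Stokes filtration (see the appendix). Thus $\xi$ is an endomorphism of the Stokes-filtered local system of $(\cV,\nabla)$, and it is a scalar by irreducibility.
\end{proof}

Choose an irreducible open neighbourhood $\mathcal Y$ of $y$ on which $\pi$ is smooth and all the connections are irreducible. Call $\tau\in T(\CC)$ \emph{generic} if $\tau:\Lambda\to\CC$ is injective. The other points lie in a countable union of proper subvarieties of $T$. As $\mathcal Y$ dominates $T$, the points of $\mathcal Y$ with generic image are dense.

Let $y'\in\mathcal Y$ have generic image $\tau$. Since all the $m_j$ are positive, the $\tau_j$ are pairwise distinct. For every solution above $\tau$, each $M_c$ is then diagonalizable, with eigenvalues $\tau_j$ of multiplicities $m_j$. All these solutions therefore have the same formal structures. The connection defined by $y'$ is irreducible, and it is rigid by \eqref{eq:rig}. Hence all solutions above $\tau$ define isomorphic connections.

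Embed $\Lambda$ in $\CC$ by one such $\tau$. Corollary \ref{cor:exist} gives a solution $z$ of $\fS(t)$ over $\Lambda$, hence a Stokes datum over $\Lambda$. We must check that $z(q)$ and $y$ define the same connection.

A complex Stokes datum makes $\CC^n$ a module over a free algebra, whose generators act by the monodromies, their inverses, and the projectors of the Stokes gradings. Submodules correspond to subconnections, and isomorphisms of modules to isomorphisms of connections. The trace of a word in the generators is a regular function $f$ on the scheme of solutions. We have $f(y')=f(z(\pi(y')))$ whenever $y'\in\mathcal Y$ has generic image, and hence for all $y'\in\mathcal Y$. The modules attached to $y$ and to $z(q)$ thus have the same character. The first one is simple, so they are isomorphic.

The same argument applies, with the same $z$, to any other irreducible connection having these exponential factors and these $m_j$.\qed

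\subsection{Final remarks on the ring of definition}
If all the classes $\cC_c$ are semisimple, every solution of $\fS(q)$ has the prescribed formal structures. Corollary \ref{cor:exist} then shows that a nonempty $\cR$ has a point over $\ZZ[q_j^{\pm1}]$ itself, in any genus and without rigidity. This point may be reducible.

Theorem \ref{th:A} holds for any ring which contains the $q_j^{\pm1}$ and satisfies the assumptions of Proposition \ref{prop:dense}. The units with invertible differences serve only for the factors $\Sigma(g,r,\zeta)$ with $g,r\ge2$. We do not decide here whether a unit of infinite order would always be enough.

\appendix
\section*{Appendix: proof of Lemma \ref{lem:normal}}
Put $\mathcal G=\cU_0\times\prod_{k=1}^s(\cU_{k-1}\cap\cU_k)$, and consider the morphism over $\ZZ$
\begin{gather*}
\Psi:H_x\times\mathcal G\times\prod_\delta\Sto_\delta\longrightarrow H_x\times\prod_{k=0}^s\cU_k,\\
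\bigl(h,(v_k),(S_\delta)\bigr)\longmapsto\bigl(h,(v_k^{-1}\bar S_kv_{k+1})_k\bigr),\qquad\text{where } v_{s+1}=hv_0h^{-1}.
\end{gather*}
It suffices to show that $\Psi$ is an isomorphism, for then its inverse gives the lemma with $v=v_0$.

A complex point $(h,u_0,\dots,u_s)$ of the target describes a Stokes-filtered local system on the circle. Its flag on the $k$-th interval is $u_0\cdots u_{k-1}F_k$, and its monodromy is $u_0\cdots u_sh$. It comes with an identification of its graded local system with $(\bigoplus V_\varphi,h)$, and with a splitting at $\theta_x$ and at each Stokes direction. Over $\CC$, every Stokes-filtered local system has a unique system of splittings which jump only at the singular directions, and by elements of the Stokes groups \cite[Th.~1.1]{Boa}; see also \cite{LR}. The jumps are the $S_\delta$, and the $v_k$ compare these splittings with the given ones. So $\Psi$ is bijective on complex points. Since its source and target are smooth, it is an isomorphism over $\CC$, hence over $\mathbb Q$.

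To see that $\Psi^{-1}$ has integer coefficients, identify each unipotent group with an affine space by $u\mapsto u-1$. Then $\Psi$ is a polynomial map between affine spaces over the ring $\mathcal O(H_x)$, and it fixes the origin. Its linear part is
\[
(v,S)\longmapsto(\bar S_k-v_k+v_{k+1})_k ,
\]
where $\bar S_k$ now denotes a sum. It decomposes according to the pairs $(\psi,\varphi)$ and the maximal open arcs on which $e^{\psi-\varphi}$ decays, a pair being continued across $\theta_x$ by means of $\sigma$ and $h$.

Suppose that such an arc is cut into $\nu$ intervals by the Stokes directions and $\theta_x$. It contains $\nu-1$ cutting points, and exactly one singular direction for the pair, namely its midpoint. After identifying the copies of $\Hom(V_\varphi,V_\psi)$ by means of $h$, the corresponding summand is the tensor product of this module with a map $\ZZ^{\nu-1}\oplus\ZZ\to\ZZ^\nu$. This map is the sum of the boundary map of a path with $\nu$ vertices and of the inclusion of one vertex, so it is invertible over $\ZZ$.

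The linear part of $\Psi$ is therefore invertible over $\mathcal O(H_x)$, and $\Psi$ has a formal inverse with coefficients in $\mathcal O(H_x)$. This formal inverse coincides with the polynomial inverse over $\mathbb Q$, which is thus defined over $\ZZ$.\qed

\end{document}
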